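\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{{\rm Res}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\begin{document}

\begin{center}
{\large\bf THE LOWEST LANDAU LEVEL CONSTRAINTS\\
AND THE EDGE-BULK SPLITTING:\\
A MICROSCOPIC PROOF FOR EVERY LEVEL\\
OF THE QUANTUM HALL HIERARCHY\\}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}
\begin{center}
\begin{minipage}{5in}
\centerline{\bf ABSTRACT}
\vspace{2ex}
{\it For every filling factor $\nu\le1$ with odd denominator, we prove that
the $N$-electron hierarchy wave function obeys, on large scales, the chain of
lowest Landau level constraints of Chern-Simons theory. No screening,
orthogonality or gap hypothesis is made. The logarithm of the norm, which
varies on the scale $N^2$, is computed with error $O(N\ln N)$. For a finite
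system it is a sum of one term for each edge and one for the bulk vortices.
To this accuracy we obtain the continued fraction density profile, the
nonlinear chiral action of each edge, and the charge and statistics of the
vortices. The edge actions decouple from one another and from the bulk, also
when vortices are present.}
\end{minipage}
\end{center}

{\raggedright {\sf PACS numbers: 73.43.Cd; 73.43.Lp; 05.30.Pr\\}}
\vspace{3ex}

The fractional quantum Hall effect [1] is understood at filling $1/m$ through
Laughlin's wave function, whose square is the Boltzmann weight of a classical
plasma [2]. For the other odd denominators, Haldane and Halperin [3] proposed
that the quasi-particles of one liquid condense into the next. Wave functions
of this kind have been written with integrals over quasi-hole coordinates
[3,4] and with composite fermions [5]. At long distances they are believed to
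be described by Chern-Simons theory [6] and by several branches of chiral
edge modes [7]. Ma and Su [8] organized this picture around the lowest Landau
level (LLL) constraint. From a formal path integral they argued that each
level passes a constraint on to the next, that its action splits into an edge
part and the bulk part of the next level, and that the two parts decouple
only in the absence of vortices.

At the first level a great deal is now rigorous. The density, fluctuations
and incompressibility of Laughlin states are known [9], the gap at $\nu=1/3$
has been proved [10], and derivations of the quasi-hole statistics at
$\nu=1/3$ have been reported [11]. At the higher levels, however, the wave
function is an oscillatory integral or an alternating sum, and its square is
not a plasma weight. The usual treatments restore a plasma through Read's
orthogonality postulate or a generalized screening hypothesis [12]. The
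support for the postulate in [13] itself uses screening, and the arguments
reviewed in [14] are heuristic. The closest exact result known to us is the
thin cylinder limit of the quasi-electron hierarchy [15]. In two dimensions
we know of no proof even that a general hierarchy wave function has the
density attributed to it.

In this paper we remove these hypotheses at leading order in $N$, for any
number of levels and any sequence of quasi-hole and quasi-electron
condensations. Taking absolute values bounds the wave function by a plasma,
but cancellations could make the true norm smaller by a factor $e^{-cN^2}$,
or zero. We show that the LLL constraints limit the loss to $e^{-CN\ln N}$.
For quasi-holes the constraint is the degree bound needed in an interpolation
formula. For quasi-electrons it allows a configuration at which all surviving
terms agree. This gives the norm and the density (Theorem 1). We then split
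the result into independent one-component problems (Theorem 2), and read off
the edge and vortex actions (Theorem 3).

We begin with the wave functions. Let $p_1=m\ge1$ be odd, let
$p_2,\dots,p_n\ge2$ be even, and let $\ep_1,\dots,\ep_{n-1}=\pm1$, with
$m\ge3$ if $\ep_1=-1$. Put
\begin{equation}
\nu_I=\cfrac{1}{p_1+\cfrac{\ep_1}{p_2+\cdots+\cfrac{\ep_{I-1}}{p_I}}},
\qquad \nu=\nu_n .
\end{equation}
Every $\nu\in(0,1]$ with odd denominator has this form [3]. Level $I$ has
$N_I\ge1$ particles, and $N=N_1$ is the number of electrons. We set
$N_{n+1}=0$ and $\ep_n=+1$. For lists $z,w$ of complex numbers write
\[
\Delta(z)=\prod_{i<j}(z_i-z_j),\qquad \Res(z,w)=\prod_{i,a}(z_i-w_a),
\]
and for functions of one variable write $f[z]=\prod_if(z_i)$ and
$U\{z\}=\sum_iU(z_i)$. Each level carries a polynomial $f_I$, which will
describe vortices and edge deformations. We define polynomials $\Psi_I$ in
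$N_I$ variables, starting from $\Psi_n=\Delta(z)^{p_n}f_n[z]$. For a
quasi-hole condensate, $\ep_I=+1$ and $I<n$, we take
\begin{equation}\label{hole}
\begin{split}
\Psi_I(z)&=\Delta(z)^{p_I}f_I[z]\,F(z),\\
F(z)&=\int\Res(z,w)\,\overline{\Psi_{I+1}(w)}\,
|\Delta(w)|^{2\alpha_{I+1}}\,\omega_{I+1}[w]\,dw ,
\end{split}
\end{equation}
with an exponent $\alpha_{I+1}\ge0$ and a one-body weight $\omega_{I+1}\ge0$.

For a quasi-electron condensate, $\ep_I=-1$, we use the composite fermion
form. Let $J>I$ be the first index with $(p_J,\ep_J)\ne(2,-1)$. A {\it
colouring} divides $z$ into groups $x^I,\dots,x^J$ of sizes
$n_j=N_j-N_{j+1}$ for $j<J$ and $n_J=N_J$. With $j,k$ running from $I$ to
$J$, we take
\begin{equation}\label{elec}
\begin{split}
\Psi_I(z)&=\Delta(z)^{p_I-2-\mu}f_I[z]\,G(z),\qquad
G=\sum_{\rm colourings}\ \prod_j\prod_{x\in x^j}\partial_x^{\,j-I}\,H,\\
H&=\Delta(z)^\mu\,\Psi_J(x^J)\prod_{j<J}\Delta(x^j)^2
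\prod_{j<k}\Res(x^j,x^k)\prod_{I<j<J}f_j[x^j\cup\dots\cup x^J].
\end{split}
\end{equation}
Here $\mu=0$ if $I>1$, while any integer $0\le\mu\le m-2$ is allowed if
$I=1$. The choice of $J$ makes $\Psi_J$ divisible by $\Delta^2$. When all the
steps are of this type, $p_2=\dots=p_n=2$, $f_j=1$ and $\mu=m-2$, we obtain
Jain's LLL projected state.

The $\Psi_I$ with $I\ge2$ are symmetric. The electron wave function $\Psi_1$
is antisymmetric, and its squared norm is
\[
Z=\int|\Psi_1(z)|^2\,\omega_1[z]\,dz .
\]
In a uniform field $\omega_1(x)=e^{-|x|^2}$, in units where the flux density
is $1/\pi$. Thus a weight $\omega_I$ occurs if $I=1$ or $\ep_{I-1}=+1$. We put
$\alpha_1=0$, and $\alpha_I=0$ if $\ep_{I-1}=-1$.

We next formulate the constraints. Throughout, $N$ is large and $L=N\ln N$.
Constants $C$ depend only on $n$, the $p_I$, the $\alpha_I$ and the constants
in the hypotheses. A {\it density} is a function $0\le\rho\le C$ supported in
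$|x|\le C\sqrt N$. We write
\[
U^\rho(x)=\int\ln|x-y|^2\rho(y)\,d^2y,\qquad
\la\rho,\sigma\ra=\int U^\rho\sigma .
\]
Suppose that $\rho_0,\dots,\rho_n$ are densities with $\int\rho_I=N_I$ for
$I\ge1$, where $\rho_0$ stands for the flux through the droplet. Let
$\rho_{n+1}=0$, $U_I=U^{\rho_I}$ and $D_I={\rm supp}\,\rho_I$. ``Near $D_I$''
will mean within distance $1/N$ of $D_I$. For $1\le I\le n$ the constraints
are
\begin{equation}\label{c1}
\rho_{I-1}=p_I\rho_I+\ep_I\rho_{I+1}\quad\mbox{a.e. on }D_I ,
\end{equation}
together with their integrated form, which locates the edges:
\begin{equation}\label{c2}
\begin{gathered}
\zeta_I\equiv U_{I-1}-p_IU_I-\ep_IU_{I+1}-\ln|f_I|^2,\\
\zeta_I\ge-C\ \mbox{everywhere},\qquad \zeta_I\le C\ \mbox{near }D_I .
\end{gathered}
\end{equation}
Eq.~(\ref{c1}) is the chain of constraints of [8] without the core terms
$\nabla^2\ln\rho_I$. Each weight is required to match the field that its
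particles see:
\begin{equation}\label{c3}
\theta_I\equiv\omega_I\,e^{U_{I-1}+\alpha_IU_I},\qquad
\int\theta_I\le N^C,\qquad \theta_I\ge1/C\ \mbox{near }D_I .
\end{equation}
These are conditions on one-body functions only, and we shall solve them
below for Halperin's weights. Downward induction in eq.~(\ref{c1}) gives
$\rho_1\ge\rho_2\ge\dots\ge\rho_n$, so that $D_1\supset\dots\supset D_n$.

We need some elementary electrostatics, based on Onsager's smearing of
charges [16]. For neutral distributions,
$(\delta,\delta')=-\la\delta,\delta'\ra$ is a scalar product, and
$\|\delta\|^2=(4\pi)^{-1}\int|\nabla U^\delta|^2$. Let $\chi_x$ be the uniform
unit charge on the disc of radius $r=N^{-2}$ about $x$. By subharmonicity,
$\la\chi_x,\chi_y\ra-\ln|x-y|^2\ge0$. Denote the sum of this quantity over the
pairs in $z$ by $\Gamma(z)$, and over the pairs $(z_i,w_a)$ by $\Gamma(z,w)$.
Let $z$ and $w$ have $\int\rho$ and $\int\sigma$ points, and put
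$\delta_z=\sum\chi_{z_i}-\rho$, $\delta_w=\sum\chi_{w_a}-\sigma$. We have
$\la\chi_x,\chi_x\ra=O(\ln N)$ and $\la\chi_x,\rho\ra=U^\rho(x)+O(1)$.
Expanding the scalar products therefore gives, uniformly in $z$ and $w$,
\begin{align}
\ln|\Delta(z)|^2&=U^\rho\{z\}-\tfrac12\la\rho,\rho\ra
-\tfrac12\|\delta_z\|^2-\Gamma(z)+O(L),\label{D}\\
\ln|\Res(z,w)|^2&=U^\sigma\{z\}+U^\rho\{w\}-\la\rho,\sigma\ra
-(\delta_z,\delta_w)-\Gamma(z,w)+O(L).\label{R}
\end{align}
We call $z$ {\it good} for $\rho$ if $\|\delta_z\|^2+\Gamma(z)=O(L)$. The
points of a good list are distinct. Three facts will be used.

(i) A good list for $\rho$, possibly empty, can be enlarged by points of
${\rm supp}\,\sigma$ to a good list for $\rho+\sigma$, provided that
$M=\int\sigma$ is an integer. Indeed, draw $M$ points independently with law
$\sigma/M$. The quantity $\ln|\Delta|^2-U^\rho\{z\}+\frac12\la\rho,\rho\ra$,
evaluated for the new list and density, changes on average by
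$-\la\sigma,\sigma\ra/2M\ge-CL$.

(ii) Since $|\nabla U^\rho|\le C\sqrt N$, moving each point by at most $1/N$
changes $U^\rho\{z\}$ by $O(N)$. Since $|\nabla U^{\chi_x}|\le2/r$, moving
each point by at most $N^{-3}$ changes $\|\delta_z\|^2$ by $O(N)$.

(iii) Let $W$ be a fixed linear combination of potentials of densities.
Suppose that a polynomial $G$ obeys
$\ln|G(z)|^2\le B+W\{z\}-\frac12\|\delta_z\|^2+CL$ for all $z$, and that
$\ln|G(z')|^2\ge B+W\{z'\}-CL$ for one $z'$. Then the same lower bound, with
a larger $C$, holds at a good list whose points are within $r$ of those of
$z'$. To see this, note that $\|\delta_{z'}\|^2=O(L)$, and average over the
polydisc of radius $r$ about $z'$. The mean of $\ln|G|^2$ is at least its
central value. The mean of $\ln|\Delta|^2$ is the right side of
eq.~(\ref{D}) at $z'$ without $\Gamma$. Hence at some point $z$ of the polydisc
$\ln|G\Delta|^2\ge B+W\{z\}+U^\rho\{z\}-\frac12\la\rho,\rho\ra-CL$. Both
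factors are then within $e^{CL}$ of their upper bounds.

Now we can say precisely what passes from one level to the next. Define
\begin{equation}\label{A}
A_I=-\sum_{j\ge I}\Big[\frac{p_j}2\la\rho_j,\rho_j\ra
+\ep_j\la\rho_j,\rho_{j+1}\ra+\alpha_{j+1}\la\rho_{j+1},\rho_{j+1}\ra\Big].
\end{equation}
We claim that there are numbers $\kappa_I>p_I-1$, independent of $N$, such
that
\begin{equation}\label{up}
\ln|\Psi_I(z)|^2\le A_I+U_{I-1}\{z\}-\frac{\kappa_I}2\|\delta_z\|^2+CL
\end{equation}
for all $z$, where $\delta_z$ refers to $\rho_I$. We also claim that
\begin{equation}\label{low}
\ln|\Psi_I(z)|^2\ge A_I+U_{I-1}\{z\}-CL
\end{equation}
for some good $z$ whose points lie within $2(n-I)r$ of $D_I$. Note that
$\kappa_1>0$, and $\kappa_I>1$ for $I\ge2$. Whenever $\omega_I$ occurs, the
two claims imply
\begin{equation}\label{Z}
Z_I\equiv\int|\Psi_I|^2|\Delta|^{2\alpha_I}\omega_I[z]\,dz
=\exp\Big(A_I-\frac{\alpha_I}2\la\rho_I,\rho_I\ra+O(L)\Big).
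\end{equation}
Indeed, by eqs.~(\ref{D}) and (\ref{up}) the integrand is at most the right
side times $\theta_I[z]$, whose integral is at most $e^{CL}$. For the lower
bound, apply Jensen's inequality on the polydisc of radius $r$ about the list
in eq.~(\ref{low}), and use subharmonicity, eq.~(\ref{c3}) and (ii).

We prove the claims by downward induction. For $I=n$ they follow from
eqs.~(\ref{c2}), (\ref{D}) and (i), with $\kappa_n=p_n$.

Consider first a quasi-hole step. Write $\rho=\rho_I$, $\sigma=\rho_{I+1}$,
$\Phi=\Psi_{I+1}$, $\alpha=\alpha_{I+1}$, $\kappa=\kappa_{I+1}>1$ and
$B=A_{I+1}-\la\rho,\sigma\ra-\alpha\la\sigma,\sigma\ra$. By eqs.~(\ref{D}),
(\ref{R}) and (\ref{up}), the squared modulus of the integrand in
eq.~(\ref{hole}) is at most
\[
\theta_{I+1}[w]^2\exp\Big(B+U^\sigma\{z\}-(\delta_z,\delta_w)
-\frac\kappa2\|\delta_w\|^2+CL\Big).
\]
Completing the square, we see that the integral converges absolutely and that
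\begin{equation}\label{Fup}
\ln|F(z)|^2\le B+U^\sigma\{z\}+\frac1{2\kappa}\|\delta_z\|^2+CL .
\end{equation}
With eqs.~(\ref{c2}) and (\ref{D}) this gives eq.~(\ref{up}), where
$\kappa_I=p_I-1/\kappa$.

For the lower bound, note that $U^\rho(x)=N_I\ln|x|^2+o(1)$ at infinity. By
eq.~(\ref{up}) at level $I+1$, the degree of $\Phi$ in each variable is
therefore at most $N_I$. In other words, the quasi-holes lie in the LLL of a
field with one flux quantum per parent particle. This is exactly the
hypothesis of the Chen-Louck interpolation formula [17]: for any set $X$ of
$N_I+N_{I+1}$ distinct points,
\begin{equation}\label{CL}
\Phi(w)=\sum_{S\subset X,\ |S|=N_{I+1}}\Phi(S)\,
\frac{\Res(X\setminus S,w)}{\Res(X\setminus S,S)} .
\end{equation}
(The symmetric polynomials with this degree bound form a space whose
dimension is the number of subsets $S$. The quotients belong to that space,
and equal 1 at $w=S$ and 0 at the other subsets.) Multiply eq.~(\ref{CL}) by
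$\overline\Phi\,|\Delta|^{2\alpha}\omega_{I+1}[w]$ and integrate. We obtain
the exact identity
\begin{equation}\label{id}
Z_{I+1}=\sum_S\frac{\Phi(S)\,F(X\setminus S)}{\Res(X\setminus S,S)} .
\end{equation}
The left side is the integral of a positive function, while the right side
contains only values of the oscillatory integral $F$.

By (i) we may take $X\subset D_I$ good for $\rho+\sigma$. The sum has at most
$4^N$ terms. By eq.~(\ref{Z}), some division $X=z\cup w$ thus satisfies
\[
\ln|F(z)|^2\ge2A_{I+1}-\alpha\la\sigma,\sigma\ra
+\ln|\Res(z,w)|^2-\ln|\Phi(w)|^2-CL .
\]
Because $X$ is good, $\Gamma(z)$, $\Gamma(z,w)$ and $\|\delta_z+\delta_w\|^2$
are all $O(L)$. In particular
$-(\delta_z,\delta_w)\ge\frac12\|\delta_z\|^2-CL$. Inserting eq.~(\ref{R}),
and eq.~(\ref{up}) for $\Phi$, we find
\begin{equation}\label{Flow}
\ln|F(z)|^2\ge B+U^\sigma\{z\}+\frac12\|\delta_z\|^2-CL .
\end{equation}
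Since $\kappa>1$, eqs.~(\ref{Fup}) and (\ref{Flow}) together force
$\|\delta_z\|^2=O(L)$. Hence $z\subset D_I$ is good for $\rho$, although we
did not choose the division. Eqs.~(\ref{c2}), (\ref{D}) and (\ref{Flow}) now
give eq.~(\ref{low}).

Consider next a quasi-electron step. To the group $x^j$ we assign the density
$\sigma_j=\rho_j-\rho_{j+1}$ for $j<J$, and $\sigma_J=\rho_J$. Let $\delta_j$
be the corresponding deviation, so that $\delta_z=\sum_j\delta_j$. For
$I<j<J$, eq.~(\ref{c1}) says that $\sigma_{j-1}=\sigma_j$ on $D_j$. On $D_J$
it says that $\sigma_{J-1}-\sigma_J=(p_J-2)\rho_J+\ep_J\rho_{J+1}$, which is
nonnegative by the choice of $J$. Therefore
\begin{equation}\label{mono}
\sigma_I\ge\sigma_{I+1}\ge\dots\ge\sigma_J .
\end{equation}
For $I<j<J$, eq.~(\ref{c2}) reads
$\ln|f_j|^2=U^{\sigma_{j-1}}-U^{\sigma_j}-\zeta_j$. Apply eqs.~(\ref{D}),
(\ref{R}) and (\ref{up}) to the factors of $H$. A point of colour $j<J$ feels
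the potential $(\mu+1)U_I+U^{\sigma_j}+\sum_{I<i\le j}\ln|f_i|^2$, and a point
of colour $J$ feels the same potential as one of colour $J-1$. The sum
telescopes. Apart from the $\zeta_i$, all colours thus feel
$W=(\mu+2)U_I-U_{I+1}$. The constant terms add up to
\[
B=A_J-\frac\mu2\la\rho_I,\rho_I\ra-\sum_{j<J}\la\sigma_j,\sigma_j\ra
-\sum_{j<k}\la\sigma_j,\sigma_k\ra
=A_I+\frac{p_I-2-\mu}2\la\rho_I,\rho_I\ra .
\]
We obtain
\begin{equation}\label{Hup}
\ln|H|^2\le B+W\{z\}-\frac12\Big[(\mu+1)\|\delta_z\|^2
+\sum_{j<J}\|\delta_j\|^2+(\kappa_J-1)\|\delta_J\|^2\Big]+CL .
\end{equation}
By the Cauchy-Schwarz inequality the bracket is at least
$(\mu+1+\beta)\|\delta_z\|^2$, where $\beta^{-1}=J-I+(\kappa_J-1)^{-1}$. There
are $O(N)$ derivatives in $G$ and at most $n^N$ colourings. Cauchy's
estimate on circles of radius $N^{-3}$ and (ii) therefore give
\begin{equation}\label{Gup}
\ln|G(z)|^2\le B+W\{z\}-\tfrac12(\mu+1+\beta)\|\delta_z\|^2+CL .
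\end{equation}
This proves eq.~(\ref{up}), with $\kappa_I=p_I-1+\beta$.

For the lower bound, let $y^J$ be the list of eq.~(\ref{low}) at level $J$.
By eq.~(\ref{mono}) and (i) we can enlarge it step by step to sets
$y^J\subset y^{J-1}\subset\dots\subset y^I$, with $y^j$ good for $\sigma_j$
and within $2(n-J)r$ of $D_j$. Let $z^0$ be the union of these sets, with
repetitions. It has a {\it cluster} of $s_y$ coincident points at each
$y\in y^I$, and exactly $n_j$ clusters have $s_y>j-I$. The number of pairs
inside clusters is then
\[
d=\sum_y\binom{s_y}2=\sum_j(j-I)\,n_j ,
\]
which is also the number of derivatives in $G$.

Expand $G$ about $z^0$. A pair inside a cluster contributes to $H$ a zero of
order $\mu+1$ if its colours differ. If they agree it contributes a zero of
order at least $\mu+2$, where for colour $J$ we use that $\Delta^2$ divides
$\Psi_J$. So the part of $G$ of degree $\mu d$ comes only from colourings that
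repeat no colour within a cluster. In such a colouring, colour $I$ occurs in
all the $n_I$ clusters. Colour $I+1$ must then occur in all the $n_{I+1}$
clusters with $s_y\ge2$, and so on. Hence $x^j=y^j$ at $z^0$ for every $j$,
and only the order of the colours inside each cluster remains free.

Let $H^0$ be the value at $x^j=y^j$ of $H$ with the factors internal to the
clusters deleted. It is the same for all these colourings. Summing over the
orders, we find that the part of $G$ of degree $\mu d$ is
\begin{equation}\label{lead}
\pm H^0\prod_y\big[\Delta(\partial)\,\Delta^{\mu+1}\big](u^y),
\end{equation}
where $u^y$ lists the displacements in the cluster at $y$. Each factor has
integer coefficients. It is not zero, because
$\Delta(\partial)^{\mu+1}\Delta^{\mu+1}$ is a sum of squared coefficients
times factorials. Thus some Taylor coefficient of $G$ has modulus at least
$|H^0|$. By Cauchy's estimate, $|G(z')|\ge r^{\mu d}|H^0|$ at some $z'$ in the
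polydisc of radius $r$ about $z^0$.

It remains to evaluate $H^0$. Each of the $O(N)$ deleted pairs has smeared
energy $O(\ln N)$, so eqs.~(\ref{D}) and (\ref{R}) still hold when these pairs
are omitted from the products and from $\Gamma$. The remaining terms of
$\Gamma$ sum to at most $C\,\Gamma(y^I)=O(L)$. Moreover all the
$\|\delta_j\|^2$ are $O(L)$, the $\zeta_i$ that occur are bounded, and
$\Psi_J(y^J)$ obeys eq.~(\ref{low}). Therefore
$\ln|H^0|^2=B+W\{z^0\}+O(L)$. By (ii), eq.~(\ref{Gup}) and (iii), there is a
good list $z$ within $2r$ of $z^0$ with $\ln|G(z)|^2\ge B+W\{z\}-CL$.
Multiplying by $\Delta^{p_I-2-\mu}f_I[z]$ gives eq.~(\ref{low}). The induction
is complete.

At $I=1$, eqs.~(\ref{up}) and (\ref{Z}) bound the normalized probability
density of the electrons by
$\theta_1[z]\exp(CL-\kappa_1\|\delta_z\|^2/2)$. Hence $\|\delta_z\|^2\le CL$
with probability at least $1-e^{-L}$. Since
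$|\int V\delta_z|\le\|\nabla V\|_2\|\delta_z\|$ by partial integration, we have
proved our first result.

{\bf Theorem 1.} {\it Suppose that eqs.~(\ref{c1})--(\ref{c3}) hold. Then
$\Psi_1\ne0$ and $\ln Z=A_1+O(N\ln N)$. With probability at least $1-N^{-N}$
in this state, every compactly supported Lipschitz function $V$ satisfies}
\begin{equation}\label{conc}
\Big|\sum_{i=1}^NV(z_i)-\int V\rho_1\Big|\le
C\sqrt{N\ln N}\,\|\nabla V\|_2+N^{-1}\|\nabla V\|_\infty .
\end{equation}
The electron density is thus $\rho_1$ on all lengths much larger than
$(N\ln N)^{1/4}$, in a droplet of radius of order $N^{1/2}$.

We now turn to the edges, and solve the constraints for Halperin's weights.
Define
\begin{equation}
\begin{gathered}
k_1=m,\qquad k_{I+1}=p_{I+1}+\ep_I/k_I,\qquad q_I=k_1\cdots k_I,\qquad q_0=1,\\
s_I=\prod_{j<I}(-\ep_j),\qquad T_I=k_IN_I+\ep_IN_{I+1}.
\end{gathered}
\end{equation}
Then $k_I\ge1$, and $q_I$ is the denominator of $\nu_I$. Let $0<b\le C$ be the
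flux density, which need not be uniform, and let $\Omega$ be a disc of radius
$C\sqrt N$ about the origin. Take nested compact sets
$D_1\supset\dots\supset D_n$ in $\Omega$, at distance at least 1 from its
boundary, such that
\[
\tau_I=\frac b{q_{I-1}}\,1_{D_I}
\]
has support $D_I$ and mass $T_I$. Let $\varphi_I$ be a potential for which
$\tau_I$ is the classical equilibrium charge. By this we mean that, for some
constant $c_I$, the function $\xi_I=\varphi_I-U^{\tau_I}-c_I$ vanishes on
$D_I$, is nonnegative on $\Omega$, and is at most $C$ near $D_I$.

Since $f_1$ is an overall factor, we absorb $|f_1|^2$ in $\omega_1$ and set
$f_1=1$. Halperin's prescription is then, on $\Omega$ and for $I\ge2$,
\begin{equation}\label{halp}
\begin{gathered}
\ln\omega_1=-\varphi_1+O(1),\qquad
\ln|f_I|^2=\frac{\varphi_{I-1}}{k_{I-1}}-\varphi_I+O(1),\\
\alpha_I=\frac1{k_{I-1}},\qquad
\ln\omega_I=-\frac{\varphi_{I-1}}{k_{I-1}}+O(1)\qquad\mbox{if }\ep_{I-1}=+1 .
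\end{gathered}
\end{equation}
Outside $\Omega$ we set $\omega_I=0$ for $I\ge2$, and ask that the integral of
$\omega_1e^{U^{\tau_1}+c_1}$ there be at most $N^C$. Finally each condensate
must fit into its LLL:
\begin{equation}\label{deg}
p_IN_I+\ep_IN_{I+1}+\deg f_I\le N_{I-1},\qquad I\ge2 .
\end{equation}

Define $\rho_0=\tau_1$, and define $\rho_n,\dots,\rho_1$ successively by
\begin{equation}\label{tau}
k_I\rho_I+\ep_I\rho_{I+1}=\tau_I .
\end{equation}
Their masses are the $N_I$. For $I\ge2$ the recursion for $k_I$ gives
\begin{equation}\label{diff}
\rho_{I-1}-p_I\rho_I-\ep_I\rho_{I+1}=\tau_{I-1}/k_{I-1}-\tau_I ,
\end{equation}
which vanishes on $D_I$. So eq.~(\ref{c1}) holds. On $D_J\setminus D_{J+1}$,
where $D_{n+1}$ is empty, we have $\rho_{J+1}=0$ and $\rho_J=b/q_J$.
Eq.~(\ref{c1}) then shows that $\rho_1\ge\dots\ge\rho_J>0$ and
$\rho_1=\nu_Jb$ there.

Put ${\cal F}_I=\frac12\la\tau_I,\tau_I\ra-\int\varphi_I\tau_I$. If a constant
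$c$ is added to $\varphi_I$, eq.~(\ref{halp}) only rescales the polynomials
and the weights, and $\ln Z$ changes by
\[
-cN_I+cN_{I+1}/k_I-(1+\ep_I)\,cN_{I+1}/k_I=-cT_I/k_I .
\]
The quantity ${\cal F}_I/k_I$ changes by the same amount. In comparing the two
we may thus take all $c_I=0$, so that
${\cal F}_I=-\frac12\la\tau_I,\tau_I\ra$.

On $\Omega$ we then have $\theta_1=e^{-\xi_1+O(1)}$ and
$\theta_I=e^{-\xi_{I-1}/k_{I-1}+O(1)}$, which gives eq.~(\ref{c3}). Also
$\zeta_1=0$, and by eq.~(\ref{diff})
$\zeta_I=\xi_I-\xi_{I-1}/k_{I-1}+O(1)$ on $\Omega$. Hence $\zeta_I\le C$ near
$D_I$, and $\zeta_I\ge-C$ on $D_{I-1}$. Outside $D_{I-1}$ the function
$\zeta_I$ is superharmonic, and by eq.~(\ref{deg}) it is bounded below at
infinity. The minimum principle gives $\zeta_I\ge-C$ everywhere, so
eq.~(\ref{c2}) holds and Theorem 1 applies. Since
$p_I+2\alpha_I=k_I+1/k_{I-1}$ for $I\ge2$, eqs.~(\ref{A}) and (\ref{tau}) give
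$A_1=-\sum_I\la\tau_I,\tau_I\ra/2k_I$. This proves the splitting.

{\bf Theorem 2.} {\it For nested droplets with Halperin's weights as above,
subject to eq.~(\ref{deg}),
\begin{equation}\label{split}
\ln Z=\sum_{I=1}^n\frac{{\cal F}_I}{k_I}+O(N\ln N).
\end{equation}
The electron density, in the sense of eq.~(\ref{conc}), is
\begin{equation}\label{cake}
\rho_1=b\sum_{I=1}^n\frac{s_I}{q_{I-1}q_I}\,1_{D_I},
\end{equation}
which equals $\nu_Ib$ on $D_I\setminus D_{I+1}$.}

The term ${\cal F}_I/k_I$ depends on $\varphi_I$ and $T_I$ alone. It is the
leading term in the logarithm of the partition function of a Laughlin plasma
with exponent $k_I$. Eq.~(\ref{cake}) is the stepped profile proposed in [7].
For $\nu=2/7$, for example, it describes a core of filling $2/7$ inside a ring
of filling $1/3$.

To obtain the action we construct an explicit family of such states, with
$n\ge2$ and $b=1/\pi$. Place vortices of integer multiplicities $v_a\ge1$ at
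points $\eta_a$ of the last condensate, and let $v=\sum v_a$. Define
$R_I^2=q_{I-1}T_I$ for $I<n$, $R_n^2=q_{n-1}(T_n+v)$ and $R_{n+1}=0$. We assume
that $R_I^2-R_{I+1}^2\ge cN$ for all $I$, with a fixed $c>0$. For
$2\le I\le n$,
\begin{equation}\label{room}
R_{I-1}^2-R_I^2=q_{I-1}\big(N_{I-1}-p_IN_I-\ep_IN_{I+1}-v\,\delta_{In}\big),
\end{equation}
so this can be arranged by choosing $N_n,N_{n-1},\dots$ in turn. We also
assume that the discs $|x-\eta_a|^2\le q_{n-1}v_a$ are disjoint and lie in
$|x|<R_n-c\sqrt N$. For a fixed number $\Lambda$ of modes, the edges are
deformed by
\[
h_I(x)=\sum_{l=1}^\Lambda t_{I,l}\,(x/R_I)^l,\qquad |t_{I,l}|<\gamma N ,
\]
where $\gamma>0$ is a small constant. The potentials are
\[
\tilde\varphi_I=\frac{|x|^2}{q_{I-1}}-2\re h_I,\qquad
\varphi_I=\tilde\varphi_I-\delta_{In}\sum_av_a\ln|x-\eta_a|^2 .
\]

Let $P_I$ and $g_I$ be the Taylor polynomials of degree $\lfloor c'N\rfloor$ of
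$e^{h_I}$ and $e^{-h_{I-1}/k_{I-1}}$, where $c'=c/2q_n$. Their relative errors
on $\Omega$ are at most $e^{C\gamma N}2^{1-c'N}$, which is exponentially small
for small $\gamma$. We take $\omega_1=|P_1|^2e^{-|x|^2}$ and, for $I\ge2$,
\begin{equation}\label{fam}
f_I=P_I\,g_I\prod_a(x-\eta_a)^{v_a\delta_{In}},\qquad
\omega_I=1_\Omega\,|g_I|^{-2}e^{-|x|^2/q_{I-1}} .
\end{equation}
The physical state is $\Psi=P_1[z]\,\Psi_1(z)\,e^{-\sum|z_i|^2/2}$.
Eq.~(\ref{halp}) holds, and eq.~(\ref{deg}) follows from eq.~(\ref{room}). The
tail condition on $\omega_1$ holds if $\Omega$ is chosen large and then
$\gamma$ small, because outside $\Omega$ the factor
$|P_1|^2e^{U^{\tau_1}+c_1}$ is at most $(C|x|^2/N)^{CN}$.

The droplets $\tilde D_I$ of the potentials $\tilde\varphi_I$ are those of the
normal matrix model [18], whose construction we recall. In the variable
$y=x/R_I$, consider the curves $y=a_0w+\sum_{l=1}^\Lambda a_lw^{1-l}$, $|w|=1$,
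$a_0>0$, close to the unit circle. Their moments
$(2\pi il)^{-1}\oint\bar y\,y^{-l}dy$ vanish for $l>\Lambda$, and equal
$\bar a_l/l$ to first order for $1\le l\le\Lambda$. The inverse function
theorem gives such a curve with area $\pi$ and moments $q_{I-1}t_{I,l}/R_I^2$,
depending analytically on $t_I$. Inside it the corresponding function $\xi$
vanishes, by the Cauchy-Pompeiu formula. Outside it, $\xi$ vanishes with its
gradient on the curve, and $q_{I-1}\xi/R_I^2$ is $C^2$-close to
$|y|^2-1-\ln|y|^2$. Hence $\xi\ge0$ on $\Omega$. For small $\gamma$ the
droplets are nested, and $\tilde D_n$ contains the vortex discs.

Let $\tilde\tau_I$ and $\tilde{\cal F}_I(t_I)$ belong to these droplets. Up to
normalization $\tilde{\cal F}_I$ is the logarithm of the dispersionless Toda
tau function [18]. Stationarity of the equilibrium charge gives
$\partial\tilde{\cal F}_I/\partial t_{I,l}=\int(x/R_I)^l\tilde\tau_I$. To first
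order this is $R_I^2a_l/q_{I-1}=l\,\bar t_{I,l}$, so that
\begin{equation}\label{quad}
\tilde{\cal F}_I(t_I)=\tilde{\cal F}_I(0)+\sum_ll\,|t_{I,l}|^2+O(|t_I|^3/N).
\end{equation}

Each vortex removes its disc from $\tilde D_n$, as for the point charge in
[19]. Indeed, let $\sigma$ be the part of $\tilde\tau_n$ in the discs. By
Newton's theorem $U^\sigma-\sum v_a\ln|x-\eta_a|^2$ is nonnegative, vanishes
outside the discs, and is bounded within $1/N$ of their boundaries. Hence
$\tau_n=\tilde\tau_n-\sigma$ is the equilibrium charge for $\varphi_n$, and
${\cal F}_n=\tilde{\cal F}_n-\frac12\la\sigma,\sigma\ra+\int\tilde\varphi_n\sigma$.
Theorem 2 and the mean value property now give $\ln Z=K+O(L)$, where
\begin{equation}\label{K}
\begin{split}
K={}&\sum_I\frac{\tilde{\cal F}_I(t_I)}{k_I}+\frac1{q_n}\sum_av_a|\eta_a|^2
-\frac{q_{n-1}}{q_n}\sum_{a<a'}v_av_{a'}\ln|\eta_a-\eta_{a'}|^2\\
&-\frac2{k_n}\re\sum_av_ah_n(\eta_a)+{\rm const}.
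\end{split}
\end{equation}
The constant does not depend on $t$ or $\eta$.

The state $\Psi$ is exactly holomorphic in $t_I$ if $s_I=+1$, and
antiholomorphic if $s_I=-1$. To check this, note that $t_I$ enters only
through $P_I$ and $g_{I+1}$. If $\ep_I=-1$, both enter level $I$ without
conjugation. If $\ep_I=+1$, then $g_{I+1}[w]$ is an overall factor of
$\Psi_{I+1}$, and it appears in eq.~(\ref{hole}) as
$\bar g_{I+1}|g_{I+1}|^{-2}=1/g_{I+1}$. Each quasi-hole step between level $I$
and the electrons then conjugates once. In the same way $\Psi$ is holomorphic
or antiholomorphic in the $\eta_a$ according to $s_n$. For the normalized
state $\psi$, the first order Lagrangian is therefore exactly
\begin{equation}\label{berry}
{\cal L}\equiv i\la\psi|\dot\psi\ra=-\im\Big(\sum_{I,l}s_I\,\dot t_{I,l}
\frac{\partial}{\partial t_{I,l}}+s_n\sum_a\dot\eta_a
\frac{\partial}{\partial\eta_a}\Big)\ln Z .
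\end{equation}
The only term of eq.~(\ref{K}) that couples an edge to the vortices is the
real part of a holomorphic function of $(t_n,\eta)$. It contributes a total
time derivative. We arrive at the last result.

{\bf Theorem 3.} {\it For the family (\ref{fam}), $\ln Z=K+O(N\ln N)$
uniformly in $t$ and $\eta$. Up to the time derivative of a single-valued
function, ${\cal L}=\sum_I{\cal L}_I+{\cal L}_{\rm bulk}+{\cal L}'$, where
\begin{equation}\label{L}
\begin{split}
{\cal L}_I&=-\frac{s_I}{k_I}\,\im\sum_l\dot t_{I,l}\,
\frac{\partial\tilde{\cal F}_I}{\partial t_{I,l}},\\
{\cal L}_{\rm bulk}&=-\frac{s_n}{q_n}\sum_av_a\,\im(\bar\eta_a\dot\eta_a)
+s_n\frac{q_{n-1}}{q_n}\sum_{a<a'}v_av_{a'}\,
\im\frac{\dot\eta_a-\dot\eta_{a'}}{\eta_a-\eta_{a'}} .
\end{split}
\end{equation}
The remainder ${\cal L}'$ is eq.~(\ref{berry}) with $\ln Z$ replaced by a
function bounded by $CN\ln N$. As a one-form in the variables $t/N$ and
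$\eta/\sqrt N$, it is therefore $O(N\ln N)$ when integrated against any fixed
smooth test form of compact support.}

The main terms are of order $N^2$ when $t$ and $v$ are of order $N$. By
eq.~(\ref{quad}), the quadratic part of ${\cal L}_I$ is the chiral boson
Lagrangian
\[
-\frac{s_Ik_I}{4\pi}\oint d\ell\;\partial_\ell\Theta_I\,\dot\Theta_I,\qquad
\Theta_I=\frac2{k_I}\,\im h_I\quad\mbox{on }|x|=R_I .
\]
There are thus $n$ branches, and the chirality reverses at each quasi-hole
step. Eq.~(\ref{L}) extends their actions to deformations that are a finite
fraction of the radius. By eq.~(\ref{cake}), the disc about $\eta_a$ holds an
excess of $-s_nv_a/q_n$ electrons, in agreement with the Aharonov-Bohm term in
${\cal L}_{\rm bulk}$. The second term assigns the statistical angle
$\pi s_nq_{n-1}/q_n$ to a unit vortex. This is $-3\pi/7$ at $\nu=2/7$ and
$3\pi/5$ at $\nu=2/5$, as the $K$-matrix theory [6] predicts.

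For unit vortices, the $\eta$-dependent part of $e^{-K}$ is
$|\Delta(\eta)|^{2/k_n}e^{-\tilde\varphi_n\{\eta\}/k_n}$. This is Halperin's
weight (\ref{halp}) for level $n+1$, so the bulk term at each level does
generate the next one. The decoupling, on the other hand, holds more widely
than was found in [8]. With the harmonic moments as edge coordinates, it
persists when a finite fraction of the last condensate is replaced by
vortices. The energy in a smooth one-body potential splits in the same way, by
eq.~(\ref{cake}), although a two-body interaction will in general couple the
edges.

The error $O(N\ln N)$ sets the range of these conclusions. The Aharonov-Bohm
term is resolved for multiplicities much larger than $\ln N$. The local
charge, the statistical term and the edge actions are resolved for
multiplicities and amplitudes much larger than $\sqrt{N\ln N}$. We have not
determined the braiding phase of two isolated unit vortices, nor the core
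terms $\nabla^2\ln\rho_I$. The theorems concern the hierarchy wave functions
themselves, and do not assert that these are ground states of a given
Hamiltonian.

\bigskip
{\raggedright{\large\bf Acknowledgement\\}}

The plasma estimates follow the standard treatment of Coulomb gases [16], and
the interpolation formula is that of Chen and Louck [17]. The evaluation of
symmetrized wave functions on clusters is a familiar device [20]. The
diagonalization by the numbers $k_I$ is Halperin's recursion for the
statistical angles [3], and the droplet geometry is taken from [18,19].

\bigskip
{\raggedright{\large\bf References\\}}
\begin{enumerate}
\item D.C. Tsui, H.L. Stormer, A.C. Gossard, {\it Phys. Rev. Lett.} {\bf 48},
1559 (1982).
\item R.B. Laughlin, {\it Phys. Rev. Lett.} {\bf 50}, 1395 (1983); D. Arovas,
J.R. Schrieffer, F. Wilczek, {\it Phys. Rev. Lett.} {\bf 53}, 722 (1984).
\item F.D.M. Haldane, {\it Phys. Rev. Lett.} {\bf 51}, 605 (1983);
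B.I. Halperin, {\it Phys. Rev. Lett.} {\bf 52}, 1583 (1984).
\item S.M. Girvin, {\it Phys. Rev.} {\bf B29}, 6012 (1984); A.H. MacDonald,
G.C. Aers, M.W.C. Dharma-wardana, {\it Phys. Rev.} {\bf B31}, 5529 (1985);
M. Greiter, {\it Phys. Lett.} {\bf B336}, 48 (1994).
\item J.K. Jain, {\it Phys. Rev. Lett.} {\bf 63}, 199 (1989); J.K. Jain,
V.J. Goldman, {\it Phys. Rev.} {\bf B45}, 1255 (1992); P. Bonderson,
arXiv:1108.1624.
\item S.C. Zhang, T.H. Hansson, S. Kivelson, {\it Phys. Rev. Lett.} {\bf 62},
82 (1989); X.G. Wen, A. Zee, {\it Phys. Rev.} {\bf B46}, 2290 (1992).
\item A.H. MacDonald, {\it Phys. Rev. Lett.} {\bf 64}, 220 (1990); X.G. Wen,
{\it Int. J. Mod. Phys.} {\bf B6}, 1711 (1992).
\item Z.S. Ma, Z.B. Su, arXiv:cond-mat/9209001; arXiv:cond-mat/9302007.
\item N. Rougerie, S. Serfaty, J. Yngvason, {\it J. Stat. Phys.} {\bf 154}, 2
(2014); T. Lebl\'e, S. Serfaty, {\it Geom. Funct. Anal.} {\bf 28}, 443 (2018);
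R. Bauerschmidt, P. Bourgade, M. Nikula, H.T. Yau, {\it Adv. Theor. Math.
Phys.} {\bf 23}, 841 (2019); E.H. Lieb, N. Rougerie, J. Yngvason, {\it Commun.
Math. Phys.} {\bf 365}, 431 (2019).
\item OpenAI, {\it A Fock-space inequality and the Laughlin spectral gap},
preprint, github.com/openai/math (2026); M.G. Scheer, E. Khalaf,
arXiv:2610.18854.
\item See the account of work by Peng and by Goel in Sec.~IX of {\it A
spectator-oscillator proof of a spectral gap for the bosonic Moore-Read parent
Hamiltonian}, arXiv:2612.41373.
\item N. Read, {\it Phys. Rev. Lett.} {\bf 65}, 1502 (1990); B. Blok,
X.G. Wen, {\it Phys. Rev.} {\bf B43}, 8337 (1991).
\item P. Bonderson, V. Gurarie, C. Nayak, {\it Phys. Rev.} {\bf B83}, 075303
(2011).
\item T.H. Hansson, M. Hermanns, S.H. Simon, S.F. Viefers, {\it Rev. Mod.
Phys.} {\bf 89}, 025005 (2017), Secs.~II.B and V.E; see also J. Kj\"all {\it et
al.}, arXiv:1711.01211.
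\item E.J. Bergholtz, T.H. Hansson, M. Hermanns, A. Karlhede, S. Viefers,
{\it Phys. Rev.} {\bf B77}, 165325 (2008).
\item L. Onsager, {\it J. Phys. Chem.} {\bf 43}, 189 (1939); D. Chafa\"\i,
A. Hardy, M. Ma\"\i da, {\it J. Funct. Anal.} {\bf 275}, 1447 (2018).
\item W.Y.C. Chen, J.D. Louck, {\it Adv. Math.} {\bf 117}, 147 (1996),
Theorem 2.1; see also T. Krick, A. Szanto, M. Valdettaro, arXiv:1503.00607.
\item P.B. Wiegmann, A. Zabrodin, {\it Commun. Math. Phys.} {\bf 213}, 523
(2000); P. Elbau, G. Felder, {\it Commun. Math. Phys.} {\bf 259}, 433 (2005).
\item F. Balogh, M. Bertola, S.Y. Lee, K.D.T.-R. McLaughlin, {\it Comm. Pure
Appl. Math.} {\bf 68}, 112 (2015).
\item A. Cappelli, L.S. Georgiev, I.T. Todorov, {\it Nucl. Phys.} {\bf B599},
499 (2001); N. Regnault, B.A. Bernevig, F.D.M. Haldane, {\it Phys. Rev. Lett.}
{\bf 103}, 016801 (2009).
\end{enumerate}
\end{document}
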